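# Exact conductance and rescaling of an anisotropic disordered network with spin–orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional network with symplectic symmetry, independent random scatterers and adjustable anisotropy. For every length and anisotropy we obtain the mean conductance per channel of a wide slab in closed form. When each cell is drawn as a rhombus with an explicitly known angle, the conductivity at rescaled length $\ell$ is $\pi^{-1}(\ln 4\ell+\gamma)+O(\ell^{-2}\ln\ell)$, uniformly in the anisotropy. The conductance around a corner is exactly inversely proportional to its rescaled angle. For contacts on the edge of a half-plane, the whole conductance distribution equals that of the isotropic network. The derivation uses no scaling hypothesis, replicas or numerical input.

Metals and insulators are distinguished by the way the conductance $g$ (in units of $e^2/h$) and its distribution $p(g)$ change with sample size. In two dimensions with spin–orbit coupling, perturbation theory predicts a conductivity growing as $\pi^{-1}\ln L$ [1]. Simulations of network models agree [2], and instanton corrections have recently been calculated [3]. Exact formulas for the mean conductance at all lengths exist for quasi-one-dimensional wires [4]. We know of no published formula of this kind for a two-dimensional lattice model with this symmetry.

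Anisotropy is expected to disappear after a change of length scales. This was found at weak disorder [5] and numerically for localized systems [6]. Rühländer, Markoš and Soukoulis [7] extended the idea to critical unitary and symplectic systems. They argued that the isotropic $p(g)$ is recovered when the ratio of the sides is $(\Lambda^c_x/\Lambda^c_y)^{1/2}$, where $\Lambda^c_{x,y}$ are the critical values of the strip scaling functions. Both the ratio and the agreement of the distributions were determined numerically.

In solvable classical models the rescaling is given by a rhombic drawing of the lattice [8]. Glazman and Manolescu used row exchanges to show that a boundary correlation function of self-avoiding walks is independent of the rhombi [9]. Solvable modifications of the quantum Hall network were considered in Refs. [10].

Here we solve a quantum network in which row $j$ has an anisotropy parameter $\theta_j\in(0,\pi)$, with $\theta_j=\pi/2$ isotropic. Put $s_j=\sin\theta_j$. For $L$ rows and $M$ columns we prove

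$$
\tau\equiv\lim_{M\to\infty}\frac{\langle g\rangle}{M}
=\frac2\pi\int_0^1 \operatorname{arcosh}\frac1x\;\prod_{j=1}^L\frac{1-xs_j}{1+xs_j}\,\mathrm dx . \tag{1}
$$

If the cells of row $j$ are drawn as unit rhombi of angle $\theta_j$, the slab has thickness $\ell=\sum_j s_j$. Uniformly in the angles,

$$
\ell\,\tau=\frac1\pi\,(\ln 4\ell+\gamma)+O(\ell^{-2}\ln\ell), \tag{2}
$$

where $\gamma$ is Euler's constant. We also prove that $p(g)$ for any finite contacts on the edge of a half-plane is independent of $\theta$.

We first define the model and a family of random boundary scatterers that is preserved when nodes are attached. We then derive the conductances and the statement about $p(g)$, and close with a summary.

We use the square network of Ref. [11], whose links each carry one Kramers pair, with a particular distribution of the nodes. Every port has an incoming amplitude $a$ and an outgoing amplitude $b$, and joined ports obey $a'=b$, $b'=-a$. Number the ports of a node bottom, right, top, left. Its scattering matrix is the general antisymmetric unitary matrix

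$$
S=D\begin{pmatrix}0&\sqrt q&\sqrt c&\sqrt p\\-\sqrt q&0&\sqrt p&-\sqrt c\\-\sqrt c&-\sqrt p&0&\sqrt q\\-\sqrt p&\sqrt c&-\sqrt q&0\end{pmatrix}D,\qquad c=1-p-q, \tag{3}
$$

where $D$ is diagonal with independent uniform phases. The nodes are independent. For a node of angle $\theta=\pi u$, the turning probabilities have density

$$
u(1-u)\,(1-p)^{u-2}(1-q)^{-1-u},\qquad p,q\ge0,\quad p+q\le1. \tag{4}
$$

A quarter turn, or a reflection in a lattice axis, replaces $\theta$ by $\pi-\theta$. As $\theta\to0$ we have $p\to1$ in probability, and the network separates into diagonal chains.

All outer ports are attached to ideal leads. Thus the sides absorb, and $g=\sum|S_{kj}|^2$ over top ports $j$ and bottom ports $k$ of the sample. The link equations have a unique solution for almost all phases.

Two elementary facts control all limits of large size. First, let $N$ be a subnetwork of a passive system $N'$, with the remainder independent of $N$, and let $j,k$ be ports of both. Give the ports of $N$ that are closed in $N'$ a common extra phase $\phi$, which does not change the law. Then $S'_{kj}$ is a bounded analytic function of $e^{2i\phi}$ in the unit disc, with value $S_{kj}$ at the centre. Hence

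$$
\langle|S'_{kj}|^2\rangle=\langle|S_{kj}|^2\rangle+\langle|S'_{kj}-S_{kj}|^2\rangle,
\qquad \sum_k\langle|S'_{kj}-S_{kj}|^2\rangle\le\varepsilon_j . \tag{5}
$$

Here $\varepsilon_j$ is the mean flux in $N$ from $j$ into the ports to be closed, and the inequality follows from flux conservation. Enlarging a network therefore only redistributes the mean flux $\varepsilon_j$.

Second, at fixed $L$ no flux escapes to horizontal infinity. The top ports together send at most $2L$ into the sides, so one of them sends at most $2L/M$ on average. By Eq. (5) and translation invariance, $\varepsilon_j\to0$ for a top port far from both sides.

For a left port, consider an $L\times L$ block with all $p=1$. Its scattering matrix restricted to the side ports vanishes. For any $\delta>0$, a random block therefore has positive probability that this restriction has norm below $\delta$. One such block bounds the norm of the left–right transmission of the whole sample by $\delta/(1-\delta)$. So that transmission tends to zero as $M\to\infty$.

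It follows that $\tau$ exists and is the mean flux from one top port to the bottom of the infinite slab. Moreover,

$$
0\le M\tau-\langle g\rangle\le\langle g_{\rm top,sides}\rangle\le 2L . \tag{6}
$$

We now construct the boundary scatterers, which we call terminations. Represent $n\times n$ quaternion matrices in the complex form $X=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}$, and let $J=\mathrm{diag}(1,-1)$. Transfer matrices are those with $X^\dagger JX=J$.

Write a positive quaternion matrix as $C=UU^\dagger$, with $U$ lower triangular and $U_{kk}=\sqrt{d_k}>0$. The matrix $H=U^\dagger JU$ has eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$ and is diagonalized by some $O\in Sp(n)$. With $\lambda=\mathrm{diag}(\lambda_i)>0$ and $\hat\lambda=\mathrm{diag}(\lambda,\lambda)$, the matrix $X=UO\hat\lambda^{-1/2}$ satisfies

$$
C=X\hat\lambda X^\dagger,\qquad X^\dagger JX=J,\qquad \prod_i\lambda_i=\prod_k d_k .
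$$

Put $\beta=(1+\lambda)^{-1}$ and $\alpha=1-\beta$. The termination $C$ has $n$ ports, and its states have incoming amplitudes $a\psi$ and outgoing amplitudes $b\psi$, with $\psi\in\mathbb C^n$. It absorbs the flux $|\psi|^2$, of which we count $\psi^\dagger\beta\psi$ as entering the bottom lead. Its reflection matrix and its matrix of flux into that lead are

$$
r=ba^{-1},\qquad B=[a(1+\lambda)a^\dagger]^{-1},\qquad 0\le B\le 1 .
$$

Both are smooth functions of $C$. Attaching a transfer matrix $h$ sends $X$ to $hX$, and hence $C$ to $hCh^\dagger$.

For $v\in(0,1)^n$, let $\mathrm d\mu_v=\prod_k d_k^{v_k-1}\mathrm dd_k\prod_{k>l}\mathrm d^4U_{kl}$ and define the law

$$
\mathrm dP_v\propto\frac{\prod_i\beta_i}{\prod_{i<j}(\lambda_i+\lambda_j)^2}\,\mathrm d\mu_v
\propto w(\lambda)\prod_k d_k^{\,v_k+2k-1}\,\mathrm d^*C . \tag{7}
$$

Here $w=\prod_i\beta_i/\prod_{i,j}(\lambda_i+\lambda_j)$. The measure $\mathrm d^*C=\prod_k d_k^{1-2k}\mathrm dd_k\prod \mathrm d^4U_{kl}$ is invariant under all congruences of $C$.

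To normalize Eq. (7) we need the law of $\lambda$. Whenever $v_k-v_l<1$ for all $k<l$, and for symmetric $\varphi\ge0$,

$$
\int\varphi\,\mathrm d\mu_v=\frac{\pi^{n(n-1)}}{\prod_{k<l}(v_l-v_k)(1+v_l-v_k)}
\int_{\lambda_1<\dots<\lambda_n}\!\!\varphi\,\det(\lambda_j^{v_i-1})\prod_{i<j}(\lambda_j^2-\lambda_i^2)\,\mathrm d\lambda . \tag{8}
$$

Coinciding parameters are understood as limits throughout.

To prove this, multiply the columns of $U$ by independent uniform unit quaternions. The map to $H$ has a triangular Jacobian, giving $\mathrm d\mu_v=(4\pi)^{-n}\prod d_k^{v_k-1-2k}\,\mathrm dH$. The positive eigenvalues of the block of $H$ on ports $k,\dots,n$ have product $d_k\cdots d_n$.

We use the following theorem of Defosseux [12]. For $Sp(n)$-invariant $H$ with given $\lambda$, these nested spectra are distributed as alternate rows of a uniform symplectic Gelfand–Tsetlin pattern. In such a pattern, between the spectra of sizes $m$ and $m-1$ lies a row of $m$ nonnegative numbers interlacing both. The volume of the patterns is proportional to $\prod\lambda_i\prod_{i<j}(\lambda_j^2-\lambda_i^2)$, and the radial part of $\mathrm dH$ is proportional to its square.

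Integrate the rows from the smallest upward. For $e_l>-1$, two interlacing integrations turn a determinant of the functions $\lambda^{e_l-1}$ into a determinant of $\lambda$ and the $\lambda^{e_l+1}$, divided by $\prod e_l(e_l+1)$. When port $k$ is added we have $e_l=v_l-v_k$, and the result, including the factor for that port, is proportional to $\det(\lambda_j^{v_l-2k})_{l\ge k}$. This gives Eq. (8) up to a constant independent of $v$. The choice $v_k=2k+1$, $\varphi=e^{-\sum\lambda_i^2}$ fixes the constant, since both sides then equal $4^{-n}\pi^{n/2}(\pi/2)^{n(n-1)}$.

Thus $P_v$ is normalizable. Its eigenvalue density is of Bures type [13], proportional to

$$
\det(\lambda_j^{v_i-1})\prod_i\beta_i\prod_{i<j}R(\lambda_i,\lambda_j),\qquad R(\lambda,\lambda')=\frac{\lambda'-\lambda}{\lambda'+\lambda}. \tag{9}
$$

These laws play the role of the stationary boundary conditions of solvable polymers [14]. We need three properties.

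*(i) Attaching a node exchanges two parameters.* Suppose $u=v_{k+1}-v_k>0$. Join the bottom and right ports of a node of angle $\pi u$ to ports $k$ and $k+1$. Its left and top ports become the new $k$ and $k+1$. We claim that the new termination has law (7) with $v_k$ and $v_{k+1}$ exchanged.

Let $h$ be the node's $2\times2$ quaternion transfer matrix, let $(\xi,\eta)$ be the first row of $h^{-1}$, and put $z=\eta^{-1}\xi$. The states of Eq. (3) that vanish at port $j$ form a plane. Summed over an orthonormal basis of this plane, their intensity at a port $i\ne j$ is $2(1-|S_{ij}|^2)$. Taking $j=4$ and $j=3$ gives

$$
r_1\equiv|z|^2=\frac{p+q}{1-p},\qquad r_2\equiv|\eta|^{-2}=\frac{1-q}{1-p}.
$$

The complex components $z_1,z_2$ of $z$ have independent uniform phases. The relation $\xi J\xi^\dagger+\eta J\eta^\dagger=J$ gives $r_2^2=1+r_1^2+2(|z_1|^2-|z_2|^2)$. Hence $\mathrm d^4z\propto r_2\,\mathrm dr_1\mathrm dr_2$, and the triangle in Eq. (4) corresponds to all $z$. Since $\mathrm dr_1\mathrm dr_2=2(1-p)^{-3}\mathrm dp\,\mathrm dq$, the law of $z$ is proportional to $|\eta|^{4+2u}\mathrm d^4z$.

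The congruence by $h$ preserves $\mathrm d^*C$, $\lambda$, the product $d_kd_{k+1}$ and all other $d_l$. So the density (7) is an invariant times $d_k^{-2-u}$. The value of $d_k$ at $h^{-1}Ch^{-\dagger}$ is $|\eta|^2(d_k|z-z_0|^2+d_{k+1})$, with $z_0$ depending only on $C$. Averaging over the node therefore replaces $d_k^{-2-u}$ by

$$
\int\frac{\mathrm d^4z}{(d_k|z-z_0|^2+d_{k+1})^{2+u}}\propto d_k^{-2}d_{k+1}^{-u},
$$

which is the claimed exchange. This is the rank-one integral of Gindikin and Karpelevich [15], and it is the reason for choosing Eq. (4).

*(ii) A port with vanishing parameter becomes an ideal contact.* As $v_1\to0$, the pair $(r,B)$ converges in law to $(0\oplus r',\,1\oplus B')$, where $(r',B')$ comes from $P_{v'}$ with $v'=(v_2,\dots,v_n)$.

At $d_1=0$ we have $C=0\oplus C'$, with $C'=U'U'^\dagger+\zeta\zeta^\dagger$. Here $\zeta$ is the rest of the first column of $U$, and $U'$ is the remaining block. The image of $\mathrm d\mu_{v'}(U')\,\mathrm d\zeta$ under this map is

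$$
\frac{\pi^{2(n-1)}}{\prod_{l\ge2}v_l(1+v_l)}\,\Big(\prod_i\lambda_i'\Big)^2\,\mathrm d\mu_{v'}(C'). \tag{10}
$$

Indeed, both measures acquire the same factor under the triangular group, which acts transitively on the $C'$. Integrating $\exp(-\sum_k C'_{kk})$ fixes the constant.

The factor $(\prod\lambda_i')^2$ cancels the factors containing $\lambda_1=0$ in the first form of Eq. (7), leaving a multiple of $P_{v'}$. Now $v_1x^{v_1-1}\mathrm dx$ tends to a unit mass at $x=0$. Applying this to Eq. (8) shows that $v_1$ times the total mass converges to the mass just found at $d_1=0$. Applying it to $d_1$, Fatou's lemma and this equality of masses give convergence of the normalized laws.

Finally, as $d_1\to0$ the columns $2,\dots,n$ of $X=UO\hat\lambda^{-1/2}$ stay bounded and their first entries vanish. The relation $XJX^\dagger=J$ then forces $X$ to split into a phase and a block $X'$ belonging to $C'$. Since $\beta_1\to1$, property (ii) follows.

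*(iii) A weighted sum of the fluxes is explicit.* With $s_j=\sin\pi v_j$,

$$
\pi\sum_k v_k\langle B_{kk}\rangle=F(s_1,\dots,s_n)\equiv\frac1\pi\int_0^1\operatorname{arcosh}\frac1x\left[1-\prod_j\frac{1-xs_j}{1+xs_j}\right]\frac{\mathrm dx}{x}. \tag{11}
$$

We first reduce the left side to an eigenvalue average by integrating by parts. For a complex Hermitian $n\times n$ matrix $E$, let $K$ be lower triangular with real diagonal and $K+K^\dagger=E$. Put $\hat K=\mathrm{diag}(K,\bar K)$. The flow $\delta C=\hat KC+C\hat K^\dagger$ preserves $\mathrm d^*C$ and has $\delta\ln d_k=E_{kk}$.

The left blocks of $X^{-1}\hat KX$ are $Y=a^\dagger Ka-b^\dagger\bar Kb$ and $Z=b^TKa+a^T\bar Kb$. Allowing $\lambda$ to vary as a Hermitian matrix, the flow is realized by

$$
\delta\lambda=Y\lambda+\lambda Y^\dagger,\qquad 
\delta X=X\begin{pmatrix}0&-\bar\kappa\\ \kappa&0\end{pmatrix},\qquad
\kappa_{ij}=\frac{Z_{ij}\lambda_j-\lambda_iZ_{ji}}{\lambda_i+\lambda_j}.
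$$

Let $\tilde E=a^\dagger Ea$ and $\rho=a^{-1}\bar b$, which is an antisymmetric contraction. Then

$$
\Gamma\equiv Y+Y^\dagger=\tilde E-\rho\tilde E^T\rho^\dagger,\qquad
W_{ij}\equiv(Z-\kappa)_{ij}=\frac{\lambda_i\,(\rho^\dagger\tilde E+\tilde E^T\bar\rho)_{ij}}{\lambda_i+\lambda_j}.
$$

Using $Ka=aY-\bar bZ$, we obtain $\delta\ln\lambda_k=\Gamma_{kk}$ and

$$
\delta B=-BK-K^\dagger B+a^{-\dagger}\big[\beta\Gamma\beta-\beta\rho W-(\beta\rho W)^\dagger\big]a^{-1}. \tag{12}
$$

The variation of $\mathrm{tr}(EB)$ times the density (7) integrates to zero. Sum this identity over an orthonormal basis of matrices $E$, and write

$$
\omega_k=\lambda_k\,\partial_k\ln w=\beta_k-1-2\sum_j\frac{\lambda_k}{\lambda_k+\lambda_j}.
$$

There are four contributions.

1. The powers of $d_k$ give $\sum_k(v_k+2k-1)B_{kk}$.
2. The first two terms of Eq. (12) give $-\sum_k(2k-1)B_{kk}$, because $\sum_E KE=\mathrm{diag}(k-\tfrac12)$.
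3. The factor $w$ gives $\delta\ln w$ evaluated at $E=B$, that is at $\tilde E=\beta$. This is $\sum_k\omega_k\beta_k-\sum_{i,k}\beta_i|\rho_{ik}|^2\omega_k$.
4. The bracket in Eq. (12) gives its trace as a linear map of $\tilde E$.

For the last, the coefficient of $\tilde E_{ij}$ in $\Gamma_{ij}$ is $1+|\rho_{ij}|^2$, and in $W_{kj}$ it is $\bar\rho_{ik}(1+\delta_{kj})\lambda_k/(\lambda_k+\lambda_j)$. The trace is therefore

$$
\Big(\sum_i\beta_i\Big)^2+\sum_{i,k}\beta_i|\rho_{ik}|^2\,\omega_k .
$$

All dependence on $\rho$ cancels. We are left with $\sum_k v_k\langle B_{kk}\rangle=\langle f\rangle$, where

$$
f=-\Big(\sum_i\beta_i\Big)^2-\sum_k\omega_k\beta_k
=2\sum_i\alpha_i\beta_i+4\sum_{i<j}\frac{\alpha_i\alpha_j}{\lambda_i+\lambda_j}. \tag{13}
$$

To justify the integration by parts, insert a smooth symmetric cutoff $\chi(\lambda)$ with compact support in $(0,\infty)^n$. On its support $H$ is bounded, and every term is bounded by negative powers of the products $d_k\cdots d_n$. All terms are thus integrable when the gaps $v_{k+1}-v_k$ are large, and invariance of $\mathrm d^*C$ gives the identity. After summation over $E$ only bounded observables remain. By Eq. (8), the identity continues analytically to all $v$ with $v_k-v_l<1$ for $k<l$. For $v\in(0,1)^n$ we then let $\chi\to1$ with $\lambda_k\partial_k\chi\to0$ uniformly.

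It remains to average $f$ over Eq. (9). Take $n$ even, since odd $n$ then follows from (ii). Schur's identity gives $\prod_{i<j}R=\mathrm{Pf}\,R$, and differentiating the product shows that

$$
f\;\mathrm{Pf}\,R=\sum_i(2\alpha_i\beta_i-2\alpha_i\partial_i)\,\mathrm{Pf}\,R .
$$

This operator acts separately on each pair in the expansion of the Pfaffian. De Bruijn's formula [16] therefore gives $\langle f\rangle=\partial_y\ln\mathrm{Pf}(A+yA')|_{y=0}$. Here $A_{ij}$ and $A'_{ij}$ are the integrals of $R$ and $f_2R$ against $\pi^{-2}s_is_j\lambda^{v_i-1}\lambda'^{\,v_j-1}\beta\beta'$, and $f_2$ is Eq. (13) for two variables.

The substitution $\lambda=x\lambda'$ reduces $A_{ij}$ to beta integrals. The same holds for $A'_{ij}$ after integrating by parts in

$$
\beta\beta'f_2R=(\lambda\partial_\lambda-\lambda'\partial_{\lambda'})\frac{\alpha\beta+\alpha'\beta'}{\lambda+\lambda'} .
$$

With $t_j=\tan(\pi v_j/2)$ and $\nu_j=v_j(1-v_j)$, the results are

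$$
A_{ij}=\frac{s_j-s_i}{\sin\pi(v_i+v_j)}=R(t_i,t_j),
$$

$$
A'_{ij}=\frac{(\nu_j-\nu_i)(s_i+s_j)}{\sin\pi(v_i+v_j)}=\nu_jR(t_i,-1/t_j)+\nu_iR(-1/t_i,t_j).
$$

The coefficient of $\nu_j$ in the derivative of the Pfaffian is thus the Schur Pfaffian with $t_j$ replaced by $-1/t_j$. Dividing the two products gives

$$
\langle f\rangle=\sum_j\nu_j\,c_j,\qquad c_j=\prod_{i\ne j}\frac{s_j+s_i}{s_j-s_i}. \tag{14}
$$

By partial fractions, the bracket in Eq. (11) equals $\sum_j 2xs_jc_j/(1+xs_j)$. For $s=\sin\theta$,

$$
\int_0^1\operatorname{arcosh}\frac1x\,\frac{2s\,\mathrm dx}{1+xs}=2\int_0^\infty\ln\Big(1+\frac{s}{\cosh t}\Big)\mathrm dt=\theta(\pi-\theta), \tag{15}
$$

where the last equality is checked by differentiating in $s$. Hence $F=\pi\langle f\rangle$, which proves (iii).

We now return to the network. Put $u_j=\theta_j/\pi$ and start from a termination with parameters $(\delta_1,\dots,\delta_m,u_1,\dots,u_L)$, where the $\delta_i$ are small. Use (i) to move $\delta_m$ past all the $u_j$, then $\delta_{m-1}$, and so on. Each passage adds a column of nodes on the left.

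Now let $\delta_1,\dots,\delta_m$ tend to zero in turn. By (ii), the system becomes our $L\times m$ network, with an ideal bottom lead and an independent termination on its right side. Equation (11) holds throughout, and the top ports have weight zero in the limit. As $m\to\infty$ no flux from the left ports reaches the termination. Therefore

$$
\sum_{j=1}^L\theta_j\,T_j=F(s_1,\dots,s_L), \tag{16}
$$

where $T_j$ is the mean flux from the left port of row $j$ into the bottom of a half-infinite slab. For equal angles, Eq. (16) and its mirror image read

$$
\langle g_{\rm left,bottom}\rangle=\frac F\theta,\qquad \langle g_{\rm left,top}\rangle=\frac{F}{\pi-\theta}. \tag{17}
$$

This inverse dependence on the opening angle is the law for a wedge of isotropic conductor. Here it holds at every $L$, with the angles of the rhombic drawing.

To find $\tau$, add a row $L+1$ of angle $\theta$ and use $2m$ small parameters. Move $m$ of them past all rows and the other $m$ past the first $L$ rows only. The extra row then covers the right half of the sample and ends in a step. Let $T_*$ be the mean flux from its left port into the bottom. Equation (11) again gives the weighted sum of the fluxes, and by Eq. (16) the first $L$ terms tend to $F(s_1,\dots,s_L)$. Hence

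$$
\theta\lim_{m\to\infty}T_*=F(s_1,\dots,s_L,\sin\theta)-F(s_1,\dots,s_L). \tag{18}
$$

Keep only the $m_0$ columns on each side of the step. By Eq. (5), $T_*$ is at least the mean flux into the bottom of this subnetwork, and $1-T_*$ is at least the mean flux into its top.

As $\theta\to0$ at fixed $m_0$, the nodes of the extra row have $p\to1$. They then connect the step port directly to one top port of the lower slab, and the other top ports directly to leads. When subsequently $m_0\to\infty$, the two lower bounds tend to $\tau$ and $1-\tau$. Equation (18) therefore shows that $\tau=\partial F/\partial s_{L+1}$ at $s_{L+1}=0$. This is Eq. (1).

A single row provides an independent check, since it has no closed paths. Equation (4) gives $\langle p\rangle/(1-u)=\langle q\rangle/u=1/[u(1-u)]-\pi/\sin\theta$. Summing a geometric series then yields

$$
\tau=1-\frac{2\langle p\rangle\langle q\rangle}{\langle p\rangle+\langle q\rangle}=\frac{2\theta(\pi-\theta)}{\pi\sin\theta}-1,
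$$

in agreement with Eqs. (1) and (15).

For large $\ell$, the product in Eq. (1) lies between $0$ and $e^{-2\ell x}$. For $x\le\frac12$ it equals $e^{-2\ell x}[1+O(\ell x^3)]$, because $\sum s_j^3\le\ell$. Inserting $\operatorname{arcosh}(1/x)=\ln(2/x)+O(x^2)$ gives Eq. (2).

Samples of finite width are also controlled. For a fixed common angle, Eqs. (5) and (17) improve the bound in Eq. (6) to $F/\theta+F/(\pi-\theta)=O(\ln^2L)$. Thus $\langle g\rangle\sim M\ln L/(\pi L\sin\theta)$ as soon as $M/L\gg\ln L$. Resampling one node changes the transmission matrix by rank at most four, and so changes $g$ by at most four. The Efron–Stein inequality gives $\mathrm{var}\,g\le8ML$, so the distribution of $g/M$ concentrates at $\tau$ as $M\to\infty$.

We turn to a geometry in which the full distribution can be compared. Choose two finite sets of top ports as contacts, with $n_0$ ports in the source, and leave the other ports absorbing. Let $g$ now denote the total transmission between the contacts.

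In an infinite slab, the law of $g$ does not depend on the order of the rows. To see this, take the terminated $L\times m$ network constructed above, with $u_k<u_{k+1}$, and attach one more node to its left ports $k,k+1$. By (i) and (ii), the resulting reflection matrix has the law of the terminated network with these rows exchanged. For contacts far from both ends, Eq. (5) shows that neither the extra node nor the termination matters as $m\to\infty$.

Following the strategy of Ref. [9], stack $L$ rows of angle $\theta$ and $L'$ isotropic rows. Either group may be placed on top. Removing the lower group changes each source column of the top reflection matrix by at most $\tau$ in mean square, by Eq. (5), where $\tau$ refers to the remaining slab. The triangle inequality then gives a coupling of the two homogeneous slabs with

$$
\Big\langle\big(\sqrt{g_{\theta,L}}-\sqrt{g_{\pi/2,L'}}\big)^2\Big\rangle\le n_0\Big(\sqrt{\tau_{\theta,L}}+\sqrt{\tau_{\pi/2,L'}}\Big)^2 . \tag{19}
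$$

By Eq. (2) both values of $\tau$ tend to zero with the thickness. Equation (5) then shows that the half-plane limits exist, and Eq. (19) gives

$$
p_\theta(g)=p_{\pi/2}(g) \tag{20}
$$

for every size and separation of the contacts. The rhombic drawing preserves lengths along the edge, so this is the equality that the rescaling predicts. The same argument applies to the joint law of any finite set of edge amplitudes.

In summary, we have obtained the mean conductance per channel of a disordered two-dimensional symplectic network at every length and anisotropy. One explicit rescaling removes the anisotropy from the conductivity, including its constant term, and gives the exact corner angles. Under it the conductance distributions of edge contacts coincide with the isotropic ones, with no correction for small contacts. The rescaling stretches the two diagonals of a cell in the ratio $\cot(\theta/2)$, which takes the place of the numerically determined ratio of Ref. [7].

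These results hold for the distribution (4), for which the network is metallic. We have not calculated the shape of $p(g)$ for a two-terminal rectangle of fixed aspect ratio, and the rule of Ref. [7] at a mobility edge is not proved here.
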